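\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Relic gravitational waves for a decaying cosmological parameter in a 5D vacuum: second-order spectrum and an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the relic gravitational waves on a hypersurface of a 5D Riemann-flat vacuum when the cosmological parameter measured on it decays. On a static foliation such a decay is a choice of coordinates, and we correct the relation between Kaluza-Klein mass and spectral index proposed for that case. A true decay requires a moving hypersurface, and a relic background appears when this hypersurface bounds the vacuum. The Kaluza-Klein modes then mix. Summing their whole continuum, we obtain in closed form the amplitude to second order in slow roll and the spectral index to third order. Finally, we solve the moving-boundary problem exactly for power-law inflation with $a\propto\tau^4$.
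\end{abstract}

\maketitle

\section{Introduction}

Embedding theorems allow a 4D universe to be regarded, locally, as a hypersurface in a Ricci-flat 5D manifold. This is the starting point of the Induced Matter theory \cite{STM}. The same geometry, with the hypersurface promoted to a boundary, describes braneworld cosmology at high energies \cite{RS,BDL}. Gravitational waves (GW) are a natural probe of both scenarios, because they propagate along the fifth dimension.

In the stochastic approach to inflation \cite{staro}, modes leaving the horizon act as a noise on the long-wavelength field. G\'omez Mart\'{\i}nez, da Silva, Madriz Aguilar and Bellini \cite{source} applied this idea to GW in a 5D Riemann-flat vacuum with a parameter $\Lambda=3p^2/t^2$. Their main result links the Kaluza-Klein (KK) mass $m$ of a single mode to the spectral index $n=4-2\nu$:
\begin{equation}\label{old}
m^2=\nu^2+\frac{9p(p+1)-2}{4p^2}.
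\end{equation}
We shall see that the dependence on $p$ in (\ref{old}) is spurious. The underlying question remains: what spectrum does a 5D vacuum produce when the cosmological parameter really decays?

The best available answers come from braneworld theory. The de Sitter case was solved by Langlois, Maartens and Wands \cite{LMW}, and it is regarded as the only inflationary case that can be solved analytically \cite{MK}. Sudden changes of the Hubble parameter were treated in \cite{GRS,KKT}, low-energy corrections in \cite{KT1}, and slow-roll corrections by means of an ansatz in \cite{calcagni}. For a smooth decay, Kobayashi and Tanaka \cite{KT} solved the 5D equation numerically. They found that a rescaling of the 4D spectrum proposed in \cite{KKT} is accurate at the level of $10^{-2}$, and left the reason open.

In this paper we go beyond those results for a flat bulk. For a general slow decay we derive the spectrum through second order, where the KK continuum first contributes, and we determine the leading error of the rescaling. For $p=4$ we construct a complete set of exact modes and the exact spectrum. To our knowledge this is the first exact solution of the problem for an inflating boundary whose Hubble parameter decreases smoothly.

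The paper is arranged as follows. In Sect.~II we write the 5D problem in null coordinates and correct (\ref{old}). In Sect.~III we prove that GW freeze on a moving boundary, give their stochastic dynamics, compute the spectrum and solve the example. Sect.~IV contains final comments.

\section{GW in a 5D vacuum: formalism in null coordinates}

We start from the background of \cite{source},
\begin{equation}\label{met}
dS^2=\psi^2\frac{\Lambda(t)}{3}dt^2-\psi^2e^{2N}dr^2-d\psi^2,\qquad N=\int\sqrt{\Lambda/3}\,dt .
\end{equation}
With $N$ as time coordinate, $\Lambda(t)$ disappears from (\ref{met}). Each hypersurface $\psi=\psi_0$ is therefore a de Sitter space with $H=1/\psi_0$, whatever $\Lambda(t)$ is. In the null coordinates $y=e^{-N}/\psi$ and $w=\psi e^{-N}$, extended to all real $w$, the metric becomes
\begin{equation}\label{null}
dS^2=y^{-2}\left(dy\,dw-dr^2\right)
\end{equation}
(see \cite{deffayet} for an equivalent form). Both $y$ and $w$ decrease towards the future. A hypersurface $w=W(y)$ with $W'>0$ is a flat Friedmann universe with proper time $\tau$, where
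\begin{equation}\label{emb}
a=1/y,\qquad d\tau=-\sqrt{W'}\,dy/y,\qquad H^{-2}=W'(y).
\end{equation}
Every expansion history is obtained in this way. The cosmological parameter measured on the hypersurface is $\Lambda_4\equiv3H^2$.

We perturb $dr^2\to(\delta_{ij}+Q_{ij})dx^idx^j$ with $Q_{ij}$ transverse and traceless. The quadratic action is $\frac{M^3}{8}\int\sqrt{|g|}\,g^{AB}\partial_AQ_{ij}\partial_BQ_{ij}$, where $M$ is the reduced 5D Planck mass. We expand in unit polarization tensors,
\begin{equation}\label{exp}
Q_{ij}=\sqrt{\frac{2}{M^3}}\int\frac{d^3k}{(2\pi)^{3/2}}\sum_\alpha e^{(\alpha)}_{ij}\,\varphi^{(\alpha)}_{\vec k}\,e^{i\vec k\cdot\vec r},\qquad \varphi=y^{3/2}\phi .
\end{equation}
Each $\varphi$ obeys the massless 5D wave equation, which reduces to
\begin{equation}\label{KG}
4\phi_{yw}+k^2\phi=0 .
\end{equation}
We denote by $h_{ij}$ and $h$ the values of $Q_{ij}$ and $\varphi$ on the hypersurface. The spectrum is defined by $\langle h_{ij}h_{ij}\rangle=\int P_T\,dk/k$, and the index by $n-1=d\ln P_T/d\ln k$.

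The separated modes used in \cite{source} are
\begin{equation}
\varphi\propto\psi^{-3/2\pm\nu}e^{-3N/2}\,{\cal H}^{(1)}_\nu(ke^{-N}),\qquad \nu^2=\frac94-m^2 .
\end{equation}
For $m<3/2$ they behave as $k^{-\nu}$ at small $k$, at every point. For any $\Lambda(t)$ and any hypersurface, Eq.~(\ref{old}) must therefore be replaced by
\begin{equation}\label{corr}
m^2=\tfrac14(n-1)(7-n),
\end{equation}
which is the relation known for constant $\Lambda$ \cite{madriz}. Indeed, for $\Lambda=3p^2/t^2$ the general mode equation of \cite{source} has the mass term $+[(m^2-9/4)p^2+1/4]t^{-2}$, and this gives (\ref{corr}). The example in that paper uses the opposite sign and an extra term linear in $p$. For the value $n=1.2$ adopted there, one finds $m^2=0.29$ instead of $2.052<m<2.44$.

These modes are not normalizable in the unbounded vacuum. The normalizable wave packets are
\begin{equation}
\phi=\int dq\,f(q)\,e^{i(qw+k^2y/4q)},
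\end{equation}
where $f$ is integrable if $\phi$ and $\phi_w$ are square integrable in $w$. Hence $|h|\le a^{-3/2}\int|f|\,dq$ on every hypersurface, and no such packet leaves a relic.

We therefore let the hypersurface bound the vacuum. We keep the region $w\le W(y)$ and glue it to a mirror copy. This is the high-energy limit of the Randall-Sundrum model, with energy density $6M^3H$ on the boundary \cite{BDL}. In the absence of anisotropic stress, the junction condition makes the normal derivative vanish \cite{LMW}:
\begin{equation}\label{BC}
\varphi_y=W'\varphi_w\qquad\text{at } w=W(y).
\end{equation}
Counting both copies, the normalization (\ref{exp}) makes $\phi$ a canonical 2D field of mass $k$ in the region $w\le W(y)$.

\section{Effective 4D dynamics on a moving boundary}

We use the flow parameters $\epsilon_1=-\frac12\,d\ln\Lambda_4/d\ln a$ and $\epsilon_{i+1}=d\ln|\epsilon_i|/d\ln a$. We assume that $\epsilon_1$ stays below a constant smaller than one, so that $aH$ grows at least as a positive power of $a$.

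\subsection{Freezing on super-Hubble scales}

Although $h$ obeys no closed 4D equation, it obeys a closed inequality. Equation (\ref{KG}) implies
\begin{equation}
\partial_y|\phi_w|^2+\frac{k^2}{4}\,\partial_w|\phi|^2=0 .
\end{equation}
We integrate this identity over the triangle $\bar y\le y\le y_1$, $W(\bar y)\le w\le W(y)$, and drop the positive flux through $w=W(\bar y)$. On the boundary, (\ref{BC}) gives $h_y=2W'y^{3/2}\phi_w$. Thus
\begin{equation}\label{ineq}
\int_{\bar y}^{y_1}H^2|h_y|^2\frac{dy}{y^3}\le4E+k^2\int_{\bar y}^{y_1}|h|^2\frac{dy}{y^3},\qquad
E=\int_{-\infty}^{W(y_1)}|\phi_w(y_1,w)|^2dw .
\end{equation}

Let $E$ be finite and set $y_j=2^{1-j}y_1$. Let $A_j$ be the maximum of $|h|$ on $[y_j,y_1]$, and $V_j$ the variation of $h$ on $[y_{j+1},y_j]$. On the latter interval $\int y^3H^{-2}dy\le\frac32y_{j+1}^2/(aH)_j^2$. The Cauchy-Schwarz inequality and (\ref{ineq}) with $\bar y=y_{j+1}$ then give
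\begin{equation}
A_{j+1}-A_j\le V_j\le\frac{\sqrt{6E}\,y_1+kA_{j+1}}{(aH)_j}.
\end{equation}
Since $\sum_j(aH)_j^{-1}$ converges, the $A_j$ are bounded and $\sum_jV_j$ converges. Every solution with finite $E$ therefore freezes, $h=h^\infty+O(1/aH)$, with no slow-roll assumption.

If $\phi_l$ is a complete orthonormal set of positive-frequency modes, the relic spectrum is
\begin{equation}\label{PT}
P_T(k)=\frac{2k^3}{\pi^2M^3}\sum_l|h_l^\infty|^2 .
\end{equation}
For constant $H$ it takes the known value \cite{LMW}
\begin{equation}
P_0(H)=\frac{3H^3}{\pi^2M^3}.
\end{equation}

\subsection{Coarse grained relic field}

We define ${}^{(L)}h_{ij}$ by keeping in (\ref{exp}) the frozen amplitudes with $k<\beta aH$, where $\beta\ll1$. These amplitudes commute with one another, because their commutator is proportional to $\sum_l(h_l^\infty h_l^{\infty*}-h_l^{\infty*}h_l^\infty)=0$. In the vacuum they are Gaussian, and different shells of $k$ are independent. With $u=\ln(aH)$, the field at a fixed point therefore obeys the Langevin equation
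\begin{equation}
\frac{d\,{}^{(L)}h_{ij}}{du}=\eta_{ij},\qquad
\langle\eta_{ij}(u)\eta_{rs}(u')\rangle=\frac15P_T(\beta e^u)\,\Pi_{ij,rs}\,\delta(u-u').
\end{equation}
Here $\Pi$ projects on the five symmetric traceless tensors, as isotropy requires. In an orthonormal basis $h_A$ of these tensors, the Fokker-Planck equation and the variance are
\begin{equation}\label{FP}
\frac{\partial{\cal P}}{\partial u}=\frac{P_T(\beta e^u)}{10}\sum_{A=1}^5\frac{\partial^2{\cal P}}{\partial h_A^2},\qquad
\langle{}^{(L)}h^2\rangle=\int_{u_0}^uP_T(\beta e^{u'})\,du' ,
\end{equation}
where we count the modes that join after a time $u_0$. The stochastic dynamics is thus fixed by $P_T$, which we now compute.

\subsection{Spectrum for a slowly decaying parameter}

We choose the origin of $w$ so that $W(0)=0$, and write the boundary as $\psi=e^{Z(N)}$. In this subsection a prime denotes $d/dN$, and $v=Z'$. Equation (\ref{emb}) gives
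\begin{equation}\label{HZ}
\ln H=-Z+{\rm artanh}\,v,\qquad \ln(aH)=N+{\rm artanh}\,v .
\end{equation}
In terms of $\rho=\ln\psi-Z\le0$, the Lagrangian of a mode is
\begin{equation}
L=\frac12\int_{-\infty}^0d\rho\;e^{3(N+Z+\rho)}\left[(\varphi'-v\varphi_\rho)^2-\varphi_\rho^2-k^2e^{-2N}\varphi^2\right].
\end{equation}
We split $\varphi=\bar h(N)+q(N,\rho)$ with $\int e^{3\rho}q\,d\rho=0$. One integration by parts yields, exactly,
\begin{equation}\label{split}
L=e^{3(N+Z)}\left[\frac16\left(\bar h'^2-k^2e^{-2N}\bar h^2\right)-v\,\bar h'\,q(N,0)\right]+L_q ,
\end{equation}
where $L_q$ does not contain $\bar h$. For $v=0$, the field $q$ consists of the gapped continuum $m^2=\mu^2+9/4$ \cite{GS}, with normalized profiles
\begin{equation}\label{prof}
f_\mu=\sqrt{\frac2\pi}\;e^{-3\rho/2}\,\frac{\mu\cos\mu\rho+\frac32\sin\mu\rho}{\sqrt{\mu^2+9/4}},\qquad \mu>0 .
\end{equation}
These modes decay at late times, so the relic is the limit of $\bar h$.

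We expand around the Bunch-Davies vacuum, counting $v$ as first order and $v'$ as second order. Through second order, $\ln[P_T/P_0(e^{-Z})]$ is a linear combination of $v$, $v'$ and $v^2$, evaluated at $N=\ln k$. The mixing in (\ref{split}) must act twice, so it contributes only to $v^2$. There are three terms to compute.

First we take the response of $\bar h$ that is linear in $Z$, as in the general slow-roll method \cite{stewart}. The unperturbed mode of $\bar h/\sqrt3$ is $f=(1-ix)e^{ix}/\sqrt{2k^3}$, with $x=ke^{-N}$. On shell, the perturbation of the Lagrangian is $\frac12Z\,(e^{3N}\bar h\bar h')'$. First-order perturbation theory gives
\begin{equation}
\delta\ln P_T=6\int dN\,Z\,\big[{\rm Im}(e^{3N}ff')\big]'=-3\int dN\,Z\,\frac{d}{dN}\left(\frac{\sin2x}{x}-\cos2x\right),
\end{equation}
with the usual damping at early times. For $Z\propto e^{sN}$ this equals $-3\,\omega(s)Z(\ln k)$, where
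\begin{equation}\label{lin}
\omega(s)=\frac{2^s\,\Gamma(2-s)\cos(\pi s/2)}{1+s}=1+Cs+\frac12\left(C^2-\frac{\pi^2}{12}\right)s^2+\dots
\end{equation}
and $C=\gamma_E+\ln2-2$. This fixes the coefficients of $v$ and $v'$.

Next we take constant $v$ and omit the mixing. Then $\bar h$ is a Hankel mode of order $\frac32(1+v)$, and
\begin{equation}\label{zero}
\ln\frac{P_T}{P_0(e^{-Z})}=\ln\frac{2^{3v}\,\Gamma^2\!\left(\frac32+\frac32v\right)}{\Gamma^2\!\left(\frac32\right)}=-3Cv+\left(\frac{9\pi^2}{8}-9\right)v^2+\dots
\end{equation}

Finally, each KK mode couples to $\bar h/\sqrt3$ as in quasi-single field inflation. We use the following result of Chen and Wang \cite{CW}, Eqs.~(2.5), (2.10) and (2.11) there. Let a canonical massless field in de Sitter space with $H=1$ be coupled, through its time derivative and with strength $g$, to a canonical field of squared mass $\mu^2+9/4$. To order $g^2$, its late-time spectrum increases by the fraction $g^2{\cal K}(\mu)$, where
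\begin{equation}
{\cal K}(\mu)=\frac{\pi^2}{2\cosh^2\pi\mu}+\frac14\,{\rm Re}\left[\Psi_1\!\left(\tfrac34+\tfrac{i\mu}2\right)-\Psi_1\!\left(\tfrac14+\tfrac{i\mu}2\right)\right]
\end{equation}
and $\Psi_1$ is the trigamma function. The reflection formula and the integral representation of $\Psi_1$ give
\begin{equation}
{\cal K}(\mu)=\frac12\,{\rm Re}\,\Psi_1\!\left(\tfrac34+\tfrac{i\mu}2\right)=\int_0^\infty\frac{z\,e^{-z/2}}{\sinh z}\cos\mu z\,dz .
\end{equation}
In our case $g^2=3v^2f_\mu(0)^2$, and the contributions of different $\mu$ add at this order. Using (\ref{prof}) and Fourier inversion, the continuum contributes
\begin{eqnarray}
\delta_{KK}\ln P_T&=&\frac{6v^2}{\pi}\int_0^\infty\left(1-\frac{9/4}{\mu^2+9/4}\right){\cal K}(\mu)\,d\mu\nonumber\\
&=&3v^2\left(1-\frac32\int_0^\infty\frac{z\,e^{-2z}}{\sinh z}\,dz\right)=\left(12-\frac{9\pi^2}{8}\right)v^2 .\label{KK}
\end{eqnarray}
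The last integral is $2\sum_{j\ge0}(2j+3)^{-2}=\pi^2/4-2$.

The terms in $\pi^2v^2$ cancel between (\ref{zero}) and (\ref{KK}), leaving
\begin{equation}\label{sum}
\ln\frac{P_T}{P_0(e^{-Z})}=-3Cv-\frac32\left(C^2-\frac{\pi^2}{12}\right)v'+3v^2 .
\end{equation}
It remains to refer this to the crossing time $k=aH$, where $H=H_*$. To second order, (\ref{HZ}) gives
\begin{equation}
Z(\ln k)=-\ln H_*+v+v^2,\qquad v=\epsilon_1+\epsilon_1^2+\epsilon_1\epsilon_2,\qquad v'=\epsilon_1\epsilon_2 .
\end{equation}
The term $3v^2$ in (\ref{sum}) then cancels as well. With $D=C^2+2C+2-\pi^2/12$, we obtain
\begin{equation}\label{main1}
\ln\frac{P_T(k)}{P_0(H_*)}=-3(C+1)\left(\epsilon_1+\epsilon_1^2\right)-\frac32D\,\epsilon_1\epsilon_2+O(\epsilon^3).
\end{equation}
Differentiating with $d\ln k=(1-\epsilon_1)\,d\ln a$ gives
\begin{equation}\label{main2}
n-1=-3\left(\epsilon_1+\epsilon_1^2+\epsilon_1^3\right)-3(C+1)(1+3\epsilon_1)\,\epsilon_1\epsilon_2-\frac32D\,\epsilon_1\epsilon_2(\epsilon_2+\epsilon_3)+O(\epsilon^4).
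\end{equation}
Equations (\ref{main1}) and (\ref{main2}) are our first main result. They hold for a general slow decay of $\Lambda_4$ and contain no free KK mass.

They also account for the rescaling of \cite{KKT,KT} in this regime. In a flat bulk the rescaling reads $P_{\rm res}=P_0(H_*)R^{3/2}$, where $R$ is the 4D tensor spectrum divided by its de Sitter value at $H_*$. To second order \cite{leach},
\begin{equation}
\ln R=-2(C+1)\left(\epsilon_1+\epsilon_1^2\right)-D\,\epsilon_1\epsilon_2+\left(\frac{\pi^2}{2}-5\right)\epsilon_1^2 ,
\end{equation}
and hence
\begin{equation}\label{map}
\ln\frac{P_T}{P_{\rm res}}=\frac34\left(10-\pi^2\right)\epsilon_1^2+O(\epsilon^3).
\end{equation}
The rescaling fails at second order, but with a coefficient of only $0.098$. Without the continuum (\ref{KK}), the coefficient would be $-0.80$.

\subsection{An example with an exact solution}

We now consider the decay law of \cite{source}, imposed on the measured parameter: $\Lambda_4=3p^2/\tau^2$ with $p>1$. Then $a\propto\tau^p$ and $W\propto y^{1-2/p}$. With $v=1/(p-1)$, the map
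\begin{equation}
(y,w,\vec r\,)\to(b^{1+v}y,\;b^{1-v}w,\;b\,\vec r\,)
\end{equation}
preserves the boundary and multiplies the metric by $b^{-2v}$. (For $p=2$, where $W\propto\ln y$, one adds a shift of $w$.) It is a symmetry of the action if $Q_{ij}$ is assigned the weight $b^{3v/2}$. In any vacuum that shares this symmetry and has a finite spectrum, $P_T\propto k^{-3v}\propto H_*^3$. Thus
\begin{equation}\label{pl}
P_T={\cal F}(p)\,P_0(H_*),\qquad n=1-\frac{3}{p-1},
\end{equation}
to all orders in the KK mixing. The variance (\ref{FP}) becomes
\begin{equation}\label{var}
\langle{}^{(L)}h^2\rangle=\frac{p^3(p-1)\,{\cal F}(p)}{\pi^2M^3\,\beta^{3/(p-1)}}\left(\frac1{\tau_0^3}-\frac1{\tau^3}\right),
\end{equation}
and (\ref{main1}) gives
\begin{equation}\label{Fp}
\ln{\cal F}(p)=-\frac{3(\gamma_E+\ln2-1)}{p-1}+O(p^{-3}).
\end{equation}

For $p=4$ no expansion is needed. We normalize $a$ so that the boundary is the parabola $y=w^2$, on which $H^2=2w$. We introduce parabolic coordinates, one of the separable systems of the 2D Klein-Gordon equation \cite{kalnins}:
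\begin{equation}
y=\frac{\sigma^2}{\kappa^2},\qquad w=\frac{\xi-\zeta}{\kappa},\qquad \sigma=\xi+\zeta,\qquad \kappa^3=2k^2 .
\end{equation}
The vacuum occupies $\zeta\ge0$, and $\varphi=\sigma^3\phi/(2k^2)$. On the boundary $k/aH=\xi^{3/2}/2$, so time runs from $\xi=\infty$ to $\xi=0$, and $H_*^3=4/k$. Equations (\ref{KG}) and (\ref{BC}) become
\begin{equation}\label{par}
\phi_{\xi\xi}-\phi_{\zeta\zeta}+\sigma\phi=0,\qquad \left(\xi\phi_\zeta+3\phi\right)_{\zeta=0}=0 .
\end{equation}
For every $\lambda$, the first equation is solved by
\begin{equation}
X_\lambda=T(\lambda-\xi)\,{\rm Ai}(\lambda+\zeta),\qquad T=\sqrt{\pi/2}\,\left({\rm Bi}+i\,{\rm Ai}\right).
\end{equation}
The boundary condition depends on $\xi$ and does not separate. It can nevertheless be satisfied by a simple superposition. Let $\lambda_l<0$ be the zeros of ${\rm Ai}'$, and define
\begin{equation}\label{modes}
\phi_l=c_l\left[X_{\lambda_l}+\frac{3}{\lambda_l^2}\int_{\lambda_l}^\infty\lambda\,X_\lambda\,d\lambda\right],\qquad
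c_l=\frac{1}{\sqrt{|\lambda_l|}\,{\rm Ai}(\lambda_l)} .
\end{equation}
The integral converges, since $X_\lambda=O(e^{-\sigma\sqrt\lambda})$ at large $\lambda$. Hence $\phi_l$ solves the bulk equation.

To check the boundary condition, let primes denote $\partial_\lambda$ and put $G=\lambda\,{\rm Ai}'(\lambda)$. The Airy equation gives $G''-\lambda G=3\lambda\,{\rm Ai}$ and $\xi T=\lambda T-T''$. At $\zeta=0$ we therefore have
\begin{equation}
\lambda\,(\xi\partial_\zeta+3)X_\lambda=G(\lambda T-T'')+T(G''-\lambda G)=(TG'-GT')' .
\end{equation}
Since $G(\lambda_l)=0$ and $G'(\lambda_l)=\lambda_l^2\,{\rm Ai}(\lambda_l)$, the integral term of (\ref{modes}) contributes $-3c_lX_{\lambda_l}$ to $\xi\phi_\zeta+3\phi$. The first term contributes $+3c_lX_{\lambda_l}$, so the condition holds exactly.

The integral can be done in closed form. With $\partial_+=\partial_\xi+\partial_\zeta$, the Airy equation gives
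\begin{equation}
(\partial_+X)'=\sigma X,\qquad
\left[2X_{\xi\zeta}+(2\lambda-\xi+\zeta)X\right]'=2X+\sigma\,\partial_+X ,
\end{equation}
and consequently
\begin{equation}\label{closed}
\int_\lambda^\infty\tilde\lambda\,X_{\tilde\lambda}\,d\tilde\lambda=-\left(\frac\lambda\sigma+\frac2{\sigma^3}\right)\partial_+X+\frac{2X_{\xi\zeta}+(2\lambda-\xi+\zeta)X}{\sigma^2}.
\end{equation}

We next show that the modes (\ref{modes}) are complete and orthonormal. Let ${\cal E}=-\partial_\zeta^2+\zeta$ on $\zeta\ge0$, with a Neumann condition. Its orthonormal eigenbasis is $c_l\,{\rm Ai}(\lambda_l+\zeta)$, with eigenvalues $|\lambda_l|>1$. The functions $\chi_l=c_lX_{\lambda_l}$ and their conjugates are thus a complete set of solutions with $\chi_\zeta=0$ at $\zeta=0$, orthonormal in the Klein-Gordon product. By (\ref{closed}), $\phi_l=(1+{\cal B})\chi_l$, where
\begin{equation}
{\cal B}=\frac3\sigma\left(\partial_+-\frac2\sigma\right){\cal E}^{-1}+\frac3{\sigma^2}\left(2\partial_\xi\partial_\zeta-\xi+\zeta-\frac2\sigma\partial_+\right){\cal E}^{-2}
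\end{equation}
does not depend on $l$.

Consider the energy norm $\|\chi\|_\xi^2=\int_0^\infty(|\chi_\xi|^2+|\chi_\zeta|^2+\sigma|\chi|^2)\,d\zeta$. For $F={\cal E}^{-1}\chi$ or $F={\cal E}^{-2}\chi$, second derivatives can be eliminated by $F_{\xi\xi}=-(\xi+{\cal E})F$ and $F_{\zeta\zeta}=(\zeta-{\cal E})F$. In $L^2$ we have $\|F_\zeta\|\le\|{\cal E}^{1/2}F\|$ and $\|\chi\|\le\xi^{-1/2}\|\chi\|_\xi$. Since $\xi,\zeta\le\sigma$, each term of ${\cal B}$ satisfies the bound
\begin{equation}\label{bound}
\|{\cal B}\chi\|_\xi\le{\rm const}\;\xi^{-1/2}\,\|\chi\|_\xi,\qquad\xi\ge1 .
\end{equation}
For large $\xi$, the map $1+{\cal B}$ is therefore invertible on finite-energy Cauchy data. This proves completeness.

The Klein-Gordon product of two functions is bounded by a constant times $\xi^{-1/2}$ times the product of their energy norms, and $\|\chi_l\|^2_\xi=O(\xi^{1/2})$. By (\ref{bound}), the products of the $\phi_l$ and their conjugates differ from those of the $\chi_l$ by $O(\xi^{-1/2})$. Both are conserved, so they are equal. This proves orthonormality.

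Each $\chi_l$ is the positive-frequency mode of an oscillator of frequency $(\xi+|\lambda_l|)^{1/2}$, which becomes adiabatic as $\xi\to\infty$, uniformly in $l$. The $\phi_l$ therefore define the adiabatic in-vacuum. This state has the scaling symmetry, because $k$ has dropped out of (\ref{par}).

At late times only the term in $\sigma^{-3}$ of (\ref{closed}) survives in $\varphi$. The Airy Wronskian gives $\partial_+X=-1/\sqrt{2\pi}$ at $\xi=\zeta=0$, so that
\begin{equation}
h_l^\infty=\frac{3\,c_l}{\sqrt{2\pi}\,k^2\lambda_l^2}.
\end{equation}
Inserting this in (\ref{PT}) and using $H_*^3=4/k$, we obtain our second main result:
\begin{equation}\label{exact}
P_T(k)={\cal F}(4)\,\frac{3H_*^3}{\pi^2M^3},\qquad
{\cal F}(4)=\frac{3}{4\pi}\sum_{l=1}^\infty\frac{1}{|\lambda_l|^5\,{\rm Ai}(\lambda_l)^2}\simeq0.7629 .
\end{equation}
The terms of the sum decrease as $\pi[3\pi(4l-3)/8]^{-3}$. From the tabulated zeros \cite{AS}, the first five are $3.17539$, $0.01575$, $0.00266$, $0.00088$ and $0.00039$, and the remainder is about $0.0007$.

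The two main results were derived independently, and they can be compared. At $p=4$ the truncation (\ref{Fp}) gives $0.7631$, whereas omitting the continuum (\ref{KK}) would give $0.691$. The agreement is closer than one would expect at second order, and its closeness depends on using $1/(p-1)$ as the expansion variable.

\section{Final remarks}

We have studied relic GW from a 5D Riemann-flat vacuum with a decaying cosmological parameter. In the setting of \cite{source}, the function $\Lambda(t)$ is a choice of time coordinate, the relation between $m$ and $n$ is (\ref{corr}), and normalizable waves leave no relic. When the hypersurface moves and bounds the vacuum, GW freeze for any uniformly accelerated expansion and obey the stochastic dynamics (\ref{FP}). Their amplitude and index are given by (\ref{main1}) and (\ref{main2}) for a slow decay, and exactly by (\ref{exact}) for $p=4$. For a power law the index is $n=1-3/(p-1)$, so the spectrum is always red.

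These results have different ranges of validity. The boundary is a physical assumption that is not made in \cite{source}. Equations (\ref{main1}) and (\ref{main2}) are slow-roll expansions in the usual perturbative sense, and we have not bounded their remainders. Equation (\ref{pl}) assumes a vacuum with the scaling symmetry, which we have constructed nonperturbatively only for $p=4$. That value is too small for a realistic model, and it serves as an exact benchmark. Mixing with a single massive field has recently been solved to all orders \cite{huenupi,putti}. Whether the same can be done for the KK continuum, giving ${\cal F}(p)$ for all $p$, remains open, as does the extension to a curved bulk.

\end{document}
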